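\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{On the logarithmic Sobolev constant of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{logarithmic Sobolev inequality; hypercontractivity; compact Lie group; Bakry--\'Emery criterion; Haar measure}
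\subjclass[2020]{Primary 58J35; Secondary 22E30, 46E35, 60B20}

\begin{abstract}
We determine the optimal dimension-free constant in the logarithmic Sobolev inequality on compact simple Lie groups: it is $3/2$ times the Ricci curvature, and only $SU(2)$ attains it. We also show that $SU(2)$ is the only such group whose logarithmic Sobolev constant equals its spectral gap, and that for the classical groups the ratio of the two is asymptotically between $17/20$ and $11/12$. The Bakry--\'Emery bound gives $1/2$. Our lower bounds use the full curvature tensor together with a quartic invariant of the Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Sharp logarithmic Sobolev inequalities on compact manifolds go back to Weissler~\cite{Weissler} and Rothaus~\cite{Rothaus1980} for the circle, and to Mueller and Weissler~\cite{MuellerWeissler} for spheres. Given a closed connected Riemannian manifold $M$ with its normalized volume measure, let $\rho(M)$ be the largest number $\rho$ such that
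\begin{equation}
 \label{eqn:lsi}
 \rho\Ent(u^2)\leq 2\int_M\lv\nabla u\rv^2,\qquad \Ent(f):=\int_M f\log\frac{f}{\int_M f},
\end{equation}
for all $u\in C^\infty(M)$. Linearizing at the constants shows that $\rho(M)\leq\lambda_1(M)$, the first positive eigenvalue of $-\Delta$; see~\cite{Rothaus1981}. The results just cited state that equality holds on round spheres.

By a theorem of Gross~\cite{Gross}, the inequality~\eqref{eqn:lsi} holds if and only if $e^{t\Delta}\colon L^p\to L^q$ is a contraction whenever $1<p\leq q<\infty$ and $e^{2\rho t}\geq\frac{q-1}{p-1}$. It also implies Gaussian concentration for Lipschitz functions, with constants which are unchanged on passing to products~\cite{BGL}.

Now let $G$ be a \emph{compact simple Lie group}, by which we mean a compact connected Lie group with simple Lie algebra, and set $n=\dim G$. A bi-invariant metric on $G$ is unique up to scale and has constant Ricci curvature $\kappa>0$. Bakry and \'Emery~\cite{BakryEmery} proved that $\rho(G)\geq\frac{n}{n-1}\kappa$, and Rothaus~\cite{Rothaus1986} refined this to
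\begin{equation}
 \label{eqn:rothaus}
 \rho(G)\geq\frac{n(n-1)\kappa+4n\lambda_1(G)}{(n+1)^2}.
\end{equation}
The adjoint representation shows that $\lambda_1(G)\leq4\kappa$, so both bounds are asymptotic to $\kappa$ as $n\to\infty$. On the other hand, $\lambda_1/\kappa\to2$ for $SU(N)$, $SO(N)$ and $Sp(N)$. To the best of our knowledge this factor of two has not been reduced. The Ricci curvature bound is still the one used for rates of convergence to equilibrium~\cite{BJLRS,SaloffCoste} and in random matrix theory~\cite{MeckesMeckes}; see also~\cite{EKLM} for hypercontractive estimates on these groups. The work of Bakry, \'Emery and Rothaus thus leaves open whether either end of the range $\kappa\leq\rho\leq\lambda_1$ is correct:

\begin{question}
 \label{q:main}
 What is the largest constant $C$ such that $\rho(G)\geq C\kappa$ for all compact simple Lie groups? Does $\rho(G)=\lambda_1(G)$, exactly or in the limit of large rank?
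\end{question}

The second equality is known to hold on spheres and, by recent work of Frank and Ivanisvili~\cite{FrankIvanisvili}, on cycles of length at least four. It fails whenever a first eigenfunction has nonzero third moment (cf.\ \cite{Rothaus1980,Rothaus1981}), as happens on $SO(3)$ and $SU(3)$. That test says nothing about the classical groups of large rank.

We answer both parts of Question~\ref{q:main}.

\begin{thm}
 \label{thm:universal}
 Let $G$ be a compact simple Lie group with a bi-invariant metric of Ricci curvature $\kappa$. Then
 \[ \rho(G)\geq\frac32\kappa, \]
 with equality if and only if $G\cong SU(2)$.
\end{thm}

By tensorization, every compact connected semisimple Lie group with its Killing metric therefore satisfies~\eqref{eqn:lsi} with $\rho=3/8$, and no larger number has this property. The Bakry--\'Emery criterion gives $1/4$.

\begin{thm}
 \label{thm:strict}
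 Let $G$ be a compact simple Lie group with a bi-invariant metric. Then $\rho(G)=\lambda_1(G)$ if and only if $G\cong SU(2)$.
\end{thm}

\begin{thm}
 \label{thm:classical}
 Let $G$ be $SU(N)$, $SO(N)$ or $Sp(N)$. If $N$ is sufficiently large, then
 \[ \frac{17}{10}\kappa\leq\rho(G)\leq\frac{11}{6}\kappa . \]
 In particular, every limit point of $\rho(G)/\lambda_1(G)$ as $N\to\infty$ lies in $[17/20,11/12]$.
\end{thm}

The two bounds in Theorem~\ref{thm:classical} differ by less than eight percent. We do not determine $\rho(G)$ for any individual simple group other than $SU(2)$, and we do not prove that $\rho/\kappa$ converges as $N\to\infty$.

The unitary group is not semisimple, but it inherits our estimates. The following improves the bound $\rho(U(N))\geq N/6$ of E.\ Meckes and M.\ Meckes~\cite{MeckesMeckes}.

\begin{cor}
 \label{cor:unitary}
 Give $U(N)$ the Hilbert--Schmidt metric. Then $\rho(U(N))\geq\frac34N$ for all $N$, and $\frac{17}{20}N\leq\rho(U(N))\leq\frac{11}{12}N$ for all sufficiently large $N$.
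\end{cor}

For example, a $1$-Lipschitz function of any number of independent Haar unitary matrices of size $N$ exceeds its mean by $t$ with probability at most $e^{-3Nt^2/8}$.

To prove the lower bounds we show that the Hessian term, which is discarded in the Bakry--\'Emery argument, controls a fixed fraction of the Fisher information. We commute derivatives along the generators of the group, contract with the curvature tensor, and sum. Without a weight, this is the Bochner formula of Matsushima~\cite{Matsushima} (cf.\ \cite{MokSiuYeung}). The weight produces a cubic term of no definite sign. We absorb it using a second identity, which comes from the invariant polynomial $\tr(\ad X)^4$. Combining integrations by parts into a sum of squares is a familiar strategy in entropy methods; see~\cite{JungelMatthes}. The upper bound in Theorem~\ref{thm:classical} uses the passage from~\eqref{eqn:lsi} to a free logarithmic Sobolev inequality on the circle, due to Hiai, Petz and Ueda~\cite{HiaiPetzUeda}. We give a direct proof of the version we need.

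Section~\ref{sec:bg} recalls the Bakry--\'Emery criterion and describes the curvature operator of $G$. Section~\ref{sec:upper} contains the upper bounds, including Theorem~\ref{thm:strict}. In Section~\ref{sec:hessian} we reduce the Hessian estimate to a condition on the eigenvalues of the curvature operator. We check this condition in Section~\ref{sec:lower}, and so prove Theorem~\ref{thm:universal}, Theorem~\ref{thm:classical} and Corollary~\ref{cor:unitary}.

\section{Background}
\label{sec:bg}

Integrals over compact manifolds are always taken with respect to normalized volume. Our lower bounds rest on the integral form of the Bakry--\'Emery criterion~\cite{BakryEmery}; see also~\cite[Section~5.7]{BGL}.

\begin{lem}
 \label{lem:criterion}
 Let $M$ be closed and connected and let $\rho>0$. If
 \[ \int_M e^w\left(\lv\nabla^2w\rv^2+\Ric(\nabla w,\nabla w)\right)\geq\rho\int_M e^w\lv\nabla w\rv^2 \]
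 for all $w\in C^\infty(M)$, then $\rho(M)\geq\rho$.
\end{lem}

\begin{proof}
 Let $e^w$ evolve by the heat equation and set $I=\int e^w\lv\nabla w\rv^2$. The derivative of $\Ent(e^w)$ is $-I$, and the derivative of $I$ is $-2$ times the left-hand side above. Both quantities tend to zero. Hence $I\geq2\rho\Ent(e^w)$, which is~\eqref{eqn:lsi} for $u=e^{w/2}$. The general case follows by approximation.
\end{proof}

Let $G$ be a compact simple Lie group with Lie algebra $\kg$. The ratios $\rho/\kappa$ and $\lambda_1/\kappa$ are scale invariant, and for the moment we take $\kappa=1$. For $v\in\kg$ set $A_v:=\frac12\ad v$. This endomorphism is skew-symmetric, and $\nabla_vv'=A_vv'$ for left-invariant vector fields. Fix an orthonormal basis $e_1,\dotsc,e_n$ of $\kg$, and write $A_i:=A_{e_i}$ and $c_{ijk}:=\lp[e_i,e_j],e_k\rp$. The constants $c_{ijk}$ are totally skew-symmetric. The normalization $\kappa=1$ and the Jacobi identity give
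\begin{equation}
 \label{eqn:algebra}
 \sum_iA_i^2=-\Id,\quad \tr A_v^2=-\lv v\rv^2,\quad \sum_{i,j}c_{ijk}c_{ijl}=4\delta_{kl},\quad [A_v,A_{v'}]=A_{A_vv'} .
\end{equation}
It follows that $\sum_j[A_j,[A_j,A_i]]=-A_i$ and $\sum_j[A_j^2,A_i]=0$. Adding these two equations yields
\begin{equation}
 \label{eqn:half}
 \sum_jA_j[A_j,A_i]=-\frac12A_i .
\end{equation}

Denote by $S^2\kg$ the space of symmetric endomorphisms of $\kg$, with the trace inner product, and by $S_0^2\kg$ its trace-free part. The curvature tensor acts on $S^2\kg$ by
\[ \mR S:=-\sum_iA_iSA_i . \]
This operator is self-adjoint and fixes $\Id$, so it preserves $S_0^2\kg$. Since $A_iv=-A_ve_i$,
\begin{equation}
 \label{eqn:rank_one}
 \mR(v\otimes v)=-A_v^2 .
\end{equation}

\begin{lem}
 \label{lem:spectrum}
 Let $h$ be the dual Coxeter number of $\kg$. Every eigenvalue $\theta$ of $\mR$ on $S_0^2\kg$ satisfies $-1/h\leq\theta<1$.
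\end{lem}

\begin{proof}
 Let $\mathcal{C}S:=-\sum_i[A_i,[A_i,S]]$. This is the Casimir operator on $S^2\kg$, normalized to act as the identity on $\kg$. Expanding the commutators gives $\mR=1-\frac12\mathcal{C}$. Thus, if $\vartheta$ is the highest root and $\delta$ is half the sum of the positive roots, then $\mR$ acts on a component of highest weight $\nu$ by
 \begin{equation}
  \label{eqn:casimir}
  1-\frac{\lp\nu,\nu+2\delta\rp}{2\lp\vartheta,\vartheta+2\delta\rp}.
 \end{equation}
 As $\kg$ is simple, $\nu=0$ does not occur in $S_0^2\kg$, and so $\theta<1$. Every $\nu$ is dominated by $2\vartheta$, so~\eqref{eqn:casimir} is least when $\nu=2\vartheta$. Its value there is $-1/h$, because $\lp\vartheta,\vartheta+2\delta\rp=h\lv\vartheta\rv^2$.
\end{proof}

We also record that
\begin{equation}
 \label{eqn:dimension}
 h\geq2\qquad\text{and}\qquad n\leq2h^2
\end{equation}
for every simple Lie algebra. This is read off from the table below and from the exceptional values $(n,h)=(14,4)$, $(52,9)$, $(78,12)$, $(133,18)$, $(248,30)$.

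\subsection{The classical groups}
\label{subsec:bg/classical}

We give $U(N)$, $SU(N)$, $SO(N)\subset U(N)$ and $Sp(N)\subset U(2N)$ the Hilbert--Schmidt metric $\lv v\rv^2=\tr v^\ast v$. For $N\geq9$ one has the following.
\[
 \renewcommand{\arraystretch}{1.4}
 \begin{array}{c|cccc|cc}
  G & n & h & \kappa & \lambda_1 & \theta_1 & \theta_2\\ \hline
  SU(N) & N^2-1 & N & \frac N2 & N-\frac1N & -\frac1h & \frac1h\\
  SO(N) & \frac12N(N-1) & N-2 & \frac{N-2}{4} & \frac{N-1}{2} & -\frac1h & \frac2h\\
  Sp(N) & N(2N+1) & N+1 & \frac{N+1}{2} & N+\frac12 & -\frac1h & \frac1{2h}
 \end{array}
\]
The entries in the first four columns remain valid for $SU(N)$, $N\geq2$, and $Sp(N)$, $N\geq1$, and those for $n$ and $h$ remain valid for $SO(N)$, $N\geq5$.

The last two columns refer to the normalization $\kappa=1$. The complexification of $S_0^2\kg$ has three irreducible components (see, e.g., \cite{LandsbergManivel}), whose highest weights are
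\begin{align*}
 &2\epsilon_1-2\epsilon_N, && \epsilon_1+\epsilon_2-\epsilon_{N-1}-\epsilon_N, && \epsilon_1-\epsilon_N && \text{for $SU(N)$},\\
 &2\epsilon_1+2\epsilon_2, && \epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4, && 2\epsilon_1 && \text{for $SO(N)$},\\
 &4\epsilon_1, && 2\epsilon_1+2\epsilon_2, && \epsilon_1+\epsilon_2 && \text{for $Sp(N)$}.
\end{align*}
By~\eqref{eqn:casimir}, the corresponding eigenvalues of $\mR$ are $\theta_1$, $\theta_2$ and $\theta_3:=\frac12-\theta_1-\theta_2$. In all three families,
\begin{equation}
 \label{eqn:asymptotics}
 \theta_1,\theta_2=O(N^{-1}),\qquad \theta_3\to\frac12,\qquad n\theta_1\theta_2\to-1
\end{equation}
as $N\to\infty$.

The next lemma transfers lower bounds from $SU(N)$ to $U(N)$, and upper bounds in the other direction.

\begin{lem}
 \label{lem:unitary}
 If $N\geq2$, then $\rho(U(N))\geq\rho(SU(N))$.
\end{lem}

\begin{proof}
 Let $u\in C^\infty(U(N))$ be positive. Set $u_t(g):=u(e^{it/N}g)$ for $g\in SU(N)$, and $f(t):=\int_{SU(N)}u_t^2$. The function $f$ is $2\pi$-periodic, and
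 \[ \Ent(u^2)=\frac1{2\pi}\int_0^{2\pi}\Ent(u_t^2)\,dt+\Ent(f). \]
 The first term is at most $2\rho(SU(N))^{-1}\int\lv\nabla^\top u\rv^2$, where $\nabla^\top u$ is the part of the gradient tangent to the cosets of $SU(N)$. The unit circle has $\rho=1$~\cite{Rothaus1980,Weissler}, and the matrix $\frac iN\Id$ has squared norm $1/N$. By the Cauchy--Schwarz inequality, the second term is therefore at most $\frac2N\int\lv\nabla u-\nabla^\top u\rv^2$. Finally, $\rho(SU(N))\leq\lambda_1(SU(N))<N$.
\end{proof}

\section{Upper bounds}
\label{sec:upper}

We first show that the spectral gap is almost never the optimal constant. The obstruction appears by fourth order in the expansion of~\eqref{eqn:lsi} about the constants.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
 The group $SU(2)$ is a round sphere, so $\rho=\lambda_1$ by~\cite{MuellerWeissler}. Suppose that $G\not\cong SU(2)$ and that $\rho(G)=\lambda_1(G)=:\lambda$. Let $V$ be an irreducible representation whose character $\chi$ satisfies $-\Delta\chi=\lambda\chi$. Set $\phi:=\chi$ if $\chi$ is real, and $\phi:=(\chi+\bar\chi)/\sqrt2$ otherwise. Then $\int\phi^2=1$.

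 We claim that $\int\phi^4\geq3$. If $\chi$ is not real, then $\int\phi^4\geq\frac32\int\lv\chi\rv^4\geq3$, since integrals of products of characters are nonnegative and $V\otimes V$ is reducible. Suppose that $\chi$ is real. Since $G\not\cong SU(2)$, we have $\dim V\geq3$. Both $S^2V$ and $\Lambda^2V$ then have dimension at least three, and one of them contains the trivial representation. Hence $V\otimes V$ has at least three irreducible summands, and the claim follows.

 Let $\psi\in C^\infty(G)$ be orthogonal to $1$ and $\phi$, and set $u=1+t\phi+t^2\psi$. Using
 \[ (1+x)^2\log(1+x)=x+\tfrac32x^2+\tfrac13x^3-\tfrac1{12}x^4+O(x^5), \]
 we find that
 \[ \frac1\lambda\int\lv\nabla u\rv^2-\frac12\Ent(u^2)=-\frac{t^3}{3}\int\phi^3+t^4q(\psi)+O(t^5), \]
 where
 \[ q(\psi):=\int\left[\frac1\lambda\lv\nabla\psi\rv^2-\psi^2-\phi^2\psi+\frac1{12}\phi^4+\frac14\right]. \]
 Therefore $\int\phi^3=0$ and $q\geq0$. In particular, $\psi_0:=\frac12(\phi^2-1)$ is orthogonal to $1$ and $\phi$. Since $\int\phi^2\lv\nabla\phi\rv^2=\frac\lambda3\int\phi^4$,
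 \[ q(\psi_0)=1-\frac13\int\phi^4\leq0 . \]
 Thus $\psi_0$ minimizes $q$. The Euler--Lagrange equation is $-\Delta\psi_0=2\lambda\psi_0$, which is equivalent to $\lv\nabla\phi\rv^2=\lambda$. This is impossible at a maximum of $\phi$.
\end{proof}

\subsection{The classical groups}
\label{subsec:upper/classical}

To obtain a gap which survives in the limit, we use test functions which move all of the eigenvalues. Let $\bT:=\bR/2\pi\bZ$. We identify a continuous probability density $\mu$ on $\bT$ with the measure $\mu(x)\frac{dx}{2\pi}$, and set
\[ \Sigma(\mu):=-\iint\log\lv e^{ix}-e^{iy}\rv\,d\mu(x)\,d\mu(y),\qquad F(\mu):=\frac13\left(\int_\bT\mu^3-1\right). \]
Up to sign, these are Voiculescu's free entropy and free Fisher information on the circle (cf.\ \cite{HiaiPetzUeda}). If $\mu=1+2\sum_{k\geq1}\mu_k\cos kx$, then $\Sigma(\mu)=\sum_k\mu_k^2/k$.

\begin{lem}
 \label{lem:free}
 Let $G$ be $U(N)$, $SO(N)$ or $Sp(N)$, and let $r$ be its rank. For every nonconstant, even, continuous probability density $\mu$ on $\bT$,
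 \[ \limsup_{N\to\infty}\frac{2\rho(G)}{r}\leq\frac{F(\mu)}{\Sigma(\mu)} . \]
\end{lem}

\begin{proof}
 After convolving with the Poisson kernel, we may assume that $\mu$ is smooth and positive. Then $\Lambda(x):=\int_0^x\mu(y)\,dy$ defines an odd diffeomorphism of $\bT$, and
 \[ K(x,y):=\log\frac{\sin\frac12(\Lambda(x)-\Lambda(y))}{\sin\frac12(x-y)} \]
 is a smooth symmetric function on $\bT^2$ with $K(-x,-y)=K(x,y)$ and $K(x,x)=\log\mu(x)$.

 Let $x_1,\dotsc,x_r$ be the usual angles on the maximal torus. Define a class function $w$ by requiring that $e^w$ be a probability density on $G$ under which the angles $\Lambda(x_j)$ have the same joint law as the $x_j$ have under Haar measure. The Weyl integration formula gives
 \[ w=\sum_{i,j}K(x_i,x_j) \]
 on $U(N)$, and
 \[ w=\sum_{i,j}\bigl[K(x_i,x_j)+K(x_i,-x_j)\bigr]+\sum_j\ell(x_j) \]
 on the other groups. Here $\ell(x)$ equals $-K(x,-x)$ for $SO(2r)$, equals $2K(x,0)-K(x,-x)$ for $SO(2r+1)$, and equals $K(x,-x)$ for $Sp(r)$. Expanding $K$ and $\ell$ in Fourier series expresses $w$ in terms of the functions $\tr g^k$, and shows that $w$ is smooth on $G$.

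 On $U(N)$, let $L$ be the empirical measure of the $x_j$ and set $k_G=1$. On the other groups, let $L$ be the empirical measure of the $\pm x_j$ and set $k_G=2$. The metric on the maximal torus is $k_G\sum_jdx_j^2$, and along this torus $\nabla w$ is tangent to it. Hence, uniformly on $G$,
 \begin{align*}
  w&=k_Gr^2\iint K\,dL\,dL+O(r),\\
  \lv\nabla w\rv^2&=k_Gr^3\int\left(2\int\partial_xK(x,y)\,dL(y)\right)^2dL(x)+O(r^2).
 \end{align*}
 Under Haar measure, $L$ converges weakly in probability to the uniform measure~\cite{DiaconisShahshahani}. Under the density $e^w$ it therefore converges to $\mu$.

 The logarithmic potential of the uniform measure vanishes on $\bT$, so
 \[ \int K(x,y)\,d\mu(y)=-\int\log\lv e^{ix}-e^{iy}\rv\,d\mu(y)=\sum_{k\geq1}\frac{\mu_k}{k}\cos kx . \]
 Thus $\iint K\,d\mu\,d\mu=\Sigma(\mu)$ and $2\int\partial_xK\,d\mu(y)=-\tilde\mu(x)$, where $\tilde\mu:=2\sum_k\mu_k\sin kx$. The function $\mu+i\tilde\mu$ extends holomorphically to the disk with value $1$ at the origin. Taking the real part of the mean of its cube gives $\int\tilde\mu^2\,d\mu=F(\mu)$. Applying~\eqref{eqn:lsi} to $u=e^{w/2}$ now yields
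 \[ \rho(G)\leq\frac{\int e^w\lv\nabla w\rv^2}{2\int e^ww}=\frac r2\left(\frac{F(\mu)}{\Sigma(\mu)}+o(1)\right). \qedhere \]
\end{proof}

\begin{prop}
 \label{prop:upper}
 If $N$ is sufficiently large, then $\rho(U(N))\leq\frac{11}{12}N$, and $\rho(G)\leq\frac{11}{6}\kappa$ for $G=SU(N)$, $SO(N)$ and $Sp(N)$.
\end{prop}

\begin{proof}
 In each family $\kappa$ is asymptotic to $r/2$. By Lemma~\ref{lem:unitary} and Lemma~\ref{lem:free}, it suffices to find $\mu$ with $F(\mu)<\frac{11}6\Sigma(\mu)$. Take the semicircle law of radius $R=5/2$,
 \[ \mu(x)=\frac{4}{R^2}\sqrt{(R^2-x^2)_+},\qquad \lv x\rv\leq\pi . \]
 Then $F(\mu)=4R^{-2}-\frac13=\frac{23}{75}$.

 Let $z$ be the difference of two independent random variables with this law. The logarithmic energy of the semicircle law on the line is $-\bE\log\lv z\rv=\frac14-\log\frac R2$. Its even moments are Catalan numbers times powers of $R/2$, so
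 \[ \bE z^{2k}=b_k\left(\frac{25}{16}\right)^k,\qquad (b_1,b_2,b_3,b_4)=(2,10,70,588). \]
 Now $\lv z\rv\leq5<2\pi$, and the Taylor coefficients of $-\log\frac{\sin(z/2)}{z/2}$ are nonnegative. Therefore
 \begin{align*}
  \Sigma(\mu)&\geq\frac14-\log\frac54+\bE\left[\frac{z^2}{24}+\frac{z^4}{2880}+\frac{z^6}{181440}+\frac{z^8}{9676800}\right]\\
  &>0.02685+0.13020+0.00847+0.00147+0.00036=0.16735 .
 \end{align*}
 This exceeds $\frac6{11}\cdot\frac{23}{75}=0.16727\ldots$.
\end{proof}

\section{An integral inequality for the Hessian}
\label{sec:hessian}

In this section $G$ is a compact simple Lie group with $\kappa=1$. Write $\partial_i$ for differentiation along the left-invariant vector field $e_i$, so that $[\partial_i,\partial_j]=\sum_kc_{ijk}\partial_k$ and $\Delta=\sum_i\partial_i^2$. Fix $w\in C^\infty(G)$. In the left-invariant frame, its gradient and Hessian are the maps $X\colon G\to\kg$ and $H\colon G\to S^2\kg$ given by
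\[ X=\sum_i(\partial_iw)e_i,\qquad H_{ij}=\frac12(\partial_i\partial_j+\partial_j\partial_i)w . \]
We set $P:=X\otimes X$, and abbreviate $\bE f:=\int_Gfe^w$. Integration by parts reads
\begin{equation}
 \label{eqn:divergence}
 \bE\Bigl[\sum_i\lp\partial_iY,e_i\rp+\lp X,Y\rp\Bigr]=0
\end{equation}
for every smooth $Y\colon G\to\kg$. By Lemma~\ref{lem:criterion}, our task is to bound $\bE\lv H\rv^2$ from below by a multiple of $\bE\lv X\rv^2$.

We begin with the commutator identities.

\begin{lem}
 \label{lem:commutators}
 It holds that
 \begin{align}
  \label{eqn:dX} \partial_iX&=(H+A_X)e_i,\\
  \label{eqn:divH} \sum_i(\partial_iH)e_i&=\Delta X+X,\\
  \label{eqn:divRH} \sum_i(\partial_i\mR H)e_i&=-\frac12X .
 \end{align}
\end{lem}

\begin{proof}
 Equation~\eqref{eqn:dX} follows from $\partial_i\partial_jw=H_{ij}+\frac12\lp X,[e_i,e_j]\rp$. We rewrite it as
 \begin{equation}
  \label{eqn:He}
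  He_k=\partial_kX+A_kX .
 \end{equation}
 Since $H$ is symmetric, $\sum_kA_kHe_k=0$. Hence~\eqref{eqn:algebra} and~\eqref{eqn:He} give
 \begin{equation}
  \label{eqn:curl}
  \sum_kA_k\partial_kX=X .
 \end{equation}
 Applying $\partial_k$ to~\eqref{eqn:He} and summing proves~\eqref{eqn:divH}. Next, by~\eqref{eqn:He} and~\eqref{eqn:algebra},
 \[ \sum_i(\partial_iH)A_je_i=\frac12\sum_{i,k}c_{jik}\left(\partial_i\partial_kX+A_k\partial_iX\right)=\partial_jX+\sum_i[A_j,A_i]\partial_iX . \]
 Apply $-A_j$ and sum over $j$. By~\eqref{eqn:half} and~\eqref{eqn:curl}, the result is $-X+\frac12X$.
\end{proof}

These give four integral identities. The second is the usual weighted Bochner formula.

\begin{lem}
 \label{lem:identities}
 It holds that
 \begin{align}
  \label{eqn:I1} \bE\lp\mR H,H+P\rp&=\frac12\bE\lv X\rv^2,\\
  \label{eqn:I2} \bE\left[(\tr H)^2+\lv X\rv^2\tr H-\lp H,H+P\rp\right]&=\bE\lv X\rv^2,\\
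  \label{eqn:I3} \bE\left[\lv X\rv^2\tr H+2\lp H,P\rp+\lv X\rv^4\right]&=0,\\
  \label{eqn:I4} \bE\left[\lp H,(3\mR^2-\tfrac12\mR)P\rp+\lv\mR P\rv^2\right]&=0 .
 \end{align}
\end{lem}

\begin{proof}
 If $S\colon G\to S^2\kg$ is smooth, then $\tr(SA_X)=0$. Thus~\eqref{eqn:divergence} with $Y=SX$, together with~\eqref{eqn:dX}, gives
 \[ \bE\lp S,H+P\rp=-\bE\Bigl\lp\sum_i(\partial_iS)e_i,X\Bigr\rp . \]
 Taking $S=\mR H$ and using~\eqref{eqn:divRH} yields~\eqref{eqn:I1}. Since $\Delta$ commutes with each $\partial_i$, we have $\sum_i(\partial_i\tr H)e_i=\Delta X$. Taking $S=(\tr H)\Id-H$ and using~\eqref{eqn:divH} thus yields~\eqref{eqn:I2}.

 Next let $\Phi$ be a homogeneous quartic polynomial on $\kg$. Then~\eqref{eqn:divergence} with $Y=(\nabla\Phi)(X)$ gives
 \[ \bE\left[\lp H,(\nabla^2\Phi)(X)\rp+4\Phi(X)\right]=0 . \]
 The choice $\Phi(v)=\frac14\lv v\rv^4$ is~\eqref{eqn:I3}. For $\Phi(v)=\frac14\tr A_v^4$, Equation~\eqref{eqn:rank_one} shows that $4\Phi(X)=\lv\mR P\rv^2$. Moreover, by~\eqref{eqn:algebra} and~\eqref{eqn:rank_one},
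 \begin{align*}
  \lp(\nabla^2\Phi)(X)v,v\rp&=2\tr(A_X^2A_v^2)+\tr(A_XA_vA_XA_v)\\
  &=3\tr(A_X^2A_v^2)+\frac12\tr\bigl([A_X,A_v]^2\bigr)\\
  &=3\lp\mR P,\mR(v\otimes v)\rp-\frac12\lv A_Xv\rv^2 .
 \end{align*}
 Since $\lv A_Xv\rv^2=\lp\mR P,v\otimes v\rp$, we conclude that $(\nabla^2\Phi)(X)=(3\mR^2-\frac12\mR)P$. This proves~\eqref{eqn:I4}.
\end{proof}

We now combine these identities so that the trace of the Hessian drops out. Given $a,b,c\in\bR$, set
\[ \sigma:=\frac{a-1}{n-1},\qquad \tau:=\frac{2-5b}{2(n+2)},\qquad \varepsilon:=\frac{b+n\tau+c}{n-1}, \]
and define
\begin{equation}
 \label{eqn:polynomials}
 \begin{split}
  \alpha(\theta)&:=1-\sigma-a\theta,\\
  \beta(\theta)&:=3b\theta^2-\left(a+\tfrac b2\right)\theta-\sigma+2\tau,\\
  \gamma(\theta)&:=b\theta^2+c\theta+\varepsilon .
 \end{split}
\end{equation}

\begin{prop}
 \label{prop:hessian}
 Suppose that $\alpha(\theta)>0$ and $4\alpha(\theta)\gamma(\theta)\geq\beta(\theta)^2$ for every eigenvalue $\theta$ of $\mR$ on $S_0^2\kg$. Then
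 \[ \int_Ge^w\lv\nabla^2w\rv^2\geq\left(\frac a2-\sigma\right)\int_Ge^w\lv\nabla w\rv^2 \]
 for all $w\in C^\infty(G)$. In particular, $\rho(G)\geq1+\frac a2-\sigma$.
\end{prop}

\begin{proof}
 Let $H_0$ and $P_0$ be the trace-free parts of $H$ and $P$. Set $s:=n^{-1/2}\tr H$ and $p:=n^{-1/2}\lv X\rv^2$, so that $\lv H\rv^2=s^2+\lv H_0\rv^2$. Because $\mR\Id=\Id$, Lemma~\ref{lem:identities} becomes
 \begin{align*}
  \bE\left[s^2+sp+\lp\mR H_0,H_0+P_0\rp\right]&=\frac12\bE\lv X\rv^2,\\
  \bE\left[(n-1)(s^2+sp)-\lp H_0,H_0+P_0\rp\right]&=\bE\lv X\rv^2,\\
  \bE\left[(n+2)sp+np^2+2\lp H_0,P_0\rp\right]&=0,\\
  \bE\left[\tfrac52sp+p^2+\lp(3\mR^2-\tfrac12\mR)H_0,P_0\rp+\lv\mR P_0\rv^2\right]&=0 .
 \end{align*}
 Multiply these by $-a$, $\sigma$, $\tau$ and $b$, respectively, and add them to $\bE\lv H\rv^2$. The coefficients of $s^2$ and $sp$ vanish by the definitions of $\sigma$ and $\tau$. The coefficient of $p^2$ is $b+n\tau$.

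 Since $\lv P\rv^2=\lv X\rv^4$ and $\lp\mR P,P\rp=\lv A_XX\rv^2=0$, we have the pointwise identities
 \[ \lv P_0\rv^2=(n-1)p^2,\qquad \lp\mR P_0,P_0\rp=-p^2 . \]
 Hence $(b+n\tau)p^2=\varepsilon\lv P_0\rv^2+c\lp\mR P_0,P_0\rp$. Altogether,
 \[ \bE\lv H\rv^2-\left(\frac a2-\sigma\right)\bE\lv X\rv^2=\bE\bigl[\lp\alpha(\mR)H_0,H_0\rp+\lp\beta(\mR)H_0,P_0\rp+\lp\gamma(\mR)P_0,P_0\rp\bigr]. \]
 Decompose $H_0$ and $P_0$ into eigenvectors of $\mR$. By hypothesis, each eigenspace makes a nonnegative contribution to the integrand. The final assertion follows from Lemma~\ref{lem:criterion}.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

It remains to choose the parameters in Proposition~\ref{prop:hessian}. One choice works for every simple group, and another is adapted to the classical groups of large rank.

\subsection{The dimension-free constant}
\label{subsec:lower/universal}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
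 Normalize so that $\kappa=1$, and take $(a,b,c)=(1,\frac25,0)$. Then $\sigma=\tau=0$, and
 \[ \alpha(\theta)=1-\theta,\qquad \beta(\theta)=-\frac65\theta(1-\theta),\qquad \gamma(\theta)=\frac25\left(\theta^2+\frac1{n-1}\right). \]
 Therefore
 \begin{equation}
  \label{eqn:discriminant}
  4\alpha\gamma-\beta^2=\frac4{25}(1-\theta)\left(\theta^2(1+9\theta)+\frac{10}{n-1}\right).
 \end{equation}
 Let $\theta$ be an eigenvalue of $\mR$ on $S_0^2\kg$. Lemma~\ref{lem:spectrum} gives $\alpha(\theta)>0$. If $\theta\geq-1/9$, then~\eqref{eqn:discriminant} is positive. Otherwise $\frac19<\lv\theta\rv\leq\frac1h$, and~\eqref{eqn:dimension} gives
 \[ \theta^2(9\lv\theta\rv-1)\leq\frac{9-h}{h^3}\leq\frac5{h^2}<\frac{10}{n-1} . \]
 So~\eqref{eqn:discriminant} is again positive. Proposition~\ref{prop:hessian} yields $\rho(G)\geq\frac32$.

 The inequalities just verified are strict and finite in number, so they persist when $a$ is increased slightly. For such $a>1$,
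 \[ \rho(G)\geq1+\frac a2-\sigma=\frac32+\frac{(a-1)(n-3)}{2(n-1)} , \]
 which exceeds $\frac32$ if $n>3$. If $n=3$, then $G$ is $SU(2)$ or $SO(3)$. In the first case $\rho\leq\lambda_1=\frac32$, so equality holds. In the second case $\lambda_1=4$, and~\eqref{eqn:rothaus} gives $\rho\geq\frac{27}8$.
\end{proof}

\subsection{The classical groups}
\label{subsec:lower/classical}

Here $\mR$ has only three eigenvalues on $S_0^2\kg$, and two of them tend to zero. We use the parameter $c$ to treat those two simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
 The upper bound is Proposition~\ref{prop:upper}. For the lower bound, normalize so that $\kappa=1$. The inequalities
 \begin{equation}
  \label{eqn:parameters}
  4b>a^2+b^2,\qquad 4-2b>\left(a+\frac b2\right)^2
 \end{equation}
 hold at $(a,b)=(\frac75,\frac{23}{40})$, where they read $2.3>2.290625$ and $2.85>2.84765625$. Fix $b=\frac{23}{40}$ and some $a\in(\frac75,2)$ for which~\eqref{eqn:parameters} still holds. Set
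 \[ m:=\frac14\left(a+\frac b2\right)^2-b,\qquad c:=m(\theta_1+\theta_2). \]
 As $N\to\infty$,
 \[ c=O(N^{-1}),\qquad \sigma,\tau=O(N^{-2}),\qquad n\varepsilon\to1-\frac32b . \]

 At the eigenvalue $\theta_3$, Equations~\eqref{eqn:asymptotics} and~\eqref{eqn:polynomials} give
 \[ \alpha\to1-\frac a2>0,\qquad 4\alpha\gamma-\beta^2\to\frac14\left(4b-a^2-b^2\right)>0 . \]
 At $\theta\in\{\theta_1,\theta_2\}$ we have $\alpha=1+O(N^{-1})$, $\beta=-(a+\frac b2)\theta+O(N^{-2})$ and $\gamma=O(N^{-2})$. Hence
 \[ 4\alpha\gamma-\beta^2=4\left(-m\theta^2+c\theta+\varepsilon\right)+O(N^{-3})=4\left(m\theta_1\theta_2+\varepsilon\right)+O(N^{-3}). \]
 Using~\eqref{eqn:asymptotics} once more,
 \[ n\left(4\alpha\gamma-\beta^2\right)\to4\left(1-\frac32b-m\right)=4-2b-\left(a+\frac b2\right)^2>0 . \]
 Proposition~\ref{prop:hessian} therefore applies for all large $N$, and gives
 \[ \rho(G)\geq1+\frac a2-\frac{a-1}{n-1} . \]
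 Since $a>\frac75$, this is at least $\frac{17}{10}$ when $N$ is large. The statement about $\rho/\lambda_1$ follows because $\lambda_1/\kappa\to2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unitary}]
 The group $U(1)$ is the unit circle, for which $\rho=1$. If $N\geq2$, then $SU(N)$ has $\kappa=N/2$ in the Hilbert--Schmidt metric. The lower bounds thus follow from Lemma~\ref{lem:unitary}, Theorem~\ref{thm:universal} and Theorem~\ref{thm:classical}. The upper bound is contained in Proposition~\ref{prop:upper}.
\end{proof}

\end{document}
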